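# Small denominators and the refined vertex: Convergence on the whole Kähler cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** The refined partition function of a toric Calabi–Yau threefold with a preferred direction is shown to converge on the whole complexified Kähler cone when $q$ and $t$ are Diophantine points of the unit circle. For almost all $(q,t)$ this is the exact domain of convergence. The result holds for the K-theoretic instanton series of every linear quiver, and it rests on exponentially large cancellations between torus fixed points. As an application, the $q,t$-Catalan polynomials are shown to have subexponential Mahler measure.

## 1. Introduction

### 1.1. Refined partition functions and their convergence

The refined topological vertex of Iqbal, Kozçaz and Vafa [IKV09] attaches a formal series in the Kähler parameters to a toric Calabi–Yau threefold with a preferred direction. Its coefficients are rational functions of two variables $q$ and $t$. These series arise in K-theoretic Donaldson–Thomas theory [NO16, Arb21], and they are five-dimensional instanton partition functions in the sense of Nekrasov [Nek03]. A basic problem is to decide where they define functions.

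In four dimensions, convergence has been studied by Its, Lisovyy and Tykhyy [ILT15], by Arnaudo, Bonelli and Tanzini [ABT24], and by Le Floch [LF26a, LF26b]. In that setting, Le Floch asks whether summing over all fixed points with a given number of boxes cures the growth of individual terms. He also raises the K-theoretic case [LF26b, §5]. In five dimensions, Bershtein and Shchechkin [BS17] treated pure rank two with $qt=1$ and $|q|\neq1$. Felder and Müller-Lennert [FML18] treated a single gauge group with $q,t$ in the open unit disc, either both positive or complex conjugate.

Real values of the two string couplings correspond to the torus $|q|=|t|=1$. There the poles of the coefficients are dense, and none of these results applies. Outside the geometries with a product formula, we know of no published convergence theorem for the refined series on this torus. In this article we find the exact domain of convergence.

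### 1.2. Linear quivers and their Kähler cones

We view a partition as a finite subset of $\mathbb N^2$, where $\mathbb N=\{0,1,\dots\}$. For $Y\subset\mathbb Z^2$ write $[Y]=\sum_{(i,j)\in Y}q^it^j$, and put $M=(1-q)(1-t)$. A bar inverts all variables. For a Laurent polynomial $E=\sum c_ww$ with monomials $w$ and $c_w\in\mathbb Z$, set
$$\det E=\prod w^{c_w},\qquad \Lambda(E)=\prod(1-w^{-1})^{c_w}.$$

A *linear quiver datum* consists of integers $N_k\ge1$, $f_k\ge0$ and $\kappa_k\in\mathbb Z$ at nodes $k=1,\dots,L$. Node $k$ carries $N_k$ *colours* $e$, each with a variable $a_e$, and $f_k$ *mass* variables. We write $x$ for the tuple of all $d$ of these variables. Let $W_k$ and $F_k$ be the sums of the colour and mass variables at node $k$.

Given a partition $\lambda_e$ for each colour, put $V_k=\sum_{e\text{ at }k}a_e[\lambda_e]$ and
$$T_{kl}=V_k\overline W_l+(qt)^{-1}W_k\overline V_l-\overline M\,V_k\overline V_l .$$

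**Definition 1.1.** For $\mathbf n\in\mathbb N^L$, the *instanton coefficient* is
$$Z_{\mathbf n}=\sum_{\boldsymbol\lambda}\ \prod_{k=1}^L\frac{(\det V_k)^{\kappa_k}\,\Lambda(V_k\overline F_k)}{\Lambda(T_{kk})}\ \prod_{k=1}^{L-1}\Lambda(T_{k,k+1}),\tag{1.1}$$
where the sum is over tuples of partitions with $n_k$ boxes at node $k$.

Now choose a total order on the variables $x$, and a possibly empty set of pairs of masses. Let
$$\mathsf M(v)=\exp\sum_{j\ge1}\frac{v^j}{j(1-q^j)(1-t^j)}.$$
Define $Z^{\rm pert}$ as the product of one factor for each of the following pairs of variables. In each case $v$ is the smaller variable divided by the larger.

1. Two colours at the same node contribute $\mathsf M(v)^{-1}\mathsf M(qtv)^{-1}$.
2. A colour $e$ at node $k$, paired with a mass at node $k$ or a colour at node $k+1$, contributes $\mathsf M(v)$ if $a_e$ is the smaller variable and $\mathsf M(qtv)$ otherwise.
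3. A chosen pair of masses contributes $\mathsf M(v)^{-1}$ or $\mathsf M(qtv)^{-1}$. Either convention is allowed.

Expand each summand of (1.1) in these ratios $v$. With new variables $\mathfrak q_1,\dots,\mathfrak q_L$ and $X=(\mathfrak q,x)$, the *refined partition function* is
$$Z=Z^{\rm pert}\sum_{\mathbf n}\mathfrak q^{\mathbf n}Z_{\mathbf n}=\sum_{\beta\in\mathbb Z^{L+d}}Z_\beta(q,t)\,X^\beta .\tag{1.2}$$

For a colour $e$ at node $k$, consider the summand having a single box, placed in $\lambda_e$. Let $Q_e$ be $\mathfrak q_k$ times its leading monomial in $x$. Then $Z$ is a power series in the monomials $v$ and $Q_e$ (see §2.1). The *complexified Kähler cone* is
$$\mathcal K=\{X\in(\mathbb C^*)^{L+d}\ :\ |v|<1\text{ and }|Q_e|<1\text{ for all }v\text{ and }e\}.$$

We take (1.2) as our definition. It is the form that the refined vertex takes after the sums over non-preferred edges are performed [IKV09, Tak08, AK09]. The threefold is given by a lattice polygon in $[0,L+1]\times\mathbb R$, triangulated so that no edge crosses a line $\{k\}\times\mathbb R$. The interior slices have lengths $N_k$, the two end slices supply the masses, and the triangulation supplies the order.

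Up to signs and powers of $(qt)^{1/2}$, the monomials $v$ and $Q_e$ are then Kähler parameters of chains of torus-invariant curves. The unrefined case is $qt=1$. For example, $L=1$, $N_1=2$, $f_1=0$ gives local $\mathbb P^1\times\mathbb P^1$ when $\kappa_1=0$, and local $\mathbb F_1$ when $\kappa_1=1$.

### 1.3. Convergence on the Kähler cone

A point $q$ of the unit circle is *Diophantine* if there are $c,\sigma>0$ with $|1-q^j|\ge cj^{-\sigma}$ for all $j\geq1$. Almost every $q$ is Diophantine for every $\sigma>1$. We will see that $Z_\beta$ is regular whenever neither $q$ nor $t$ is a root of unity. Write $|\beta|$ for the $\ell^1$-norm.

**Theorem 1.2 (Main Theorem).** *Let $Z$ be the refined partition function of any linear quiver datum, with any order.*

1. *If $q$ and $t$ are Diophantine, there are $C,\eta>0$ such that*
$$|Z_\beta(q,t)|\le\exp\big(C|\beta|^{1-\eta}\big)\qquad\text{for all }\beta .$$
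*In particular, $Z$ converges absolutely and locally uniformly on $\mathcal K$.*
2. *For almost every $(q,t)$ on the unit torus, any $\eta<1/4$ may be used, and $Z$ does not converge absolutely at any point outside the closure of $\mathcal K$.*

No condition relating $q$ to $t$ is needed. Some arithmetic condition on each is necessary, because $\mathsf M(v)$ has radius of convergence zero when $q$ is sufficiently well approximated by roots of unity.

**Remark 1.3.** The theorem cannot be proved by estimating (1.1) term by term. Let $q$ and $t$ have small arguments $\alpha,\alpha'>0$ with irrational ratio, and take $\lambda_e=\{(i,j):\alpha i+\alpha'j\le c\}$. Every weight in (2.1) below then has argument between $-\alpha-\alpha'$ and $0$. So this one partition contributes a term of modulus at least $(\alpha+\alpha')^{-2|\lambda_e|}$ to the coefficient of $Q_e^{|\lambda_e|}$.

Local $\mathbb P^2$ has no preferred direction, and its refined series is obtained by blowing down local $\mathbb F_1$ [IKV09, IK17]. For $\mathbb F_1$ with $v=a_2/a_1$, the series $Z$ is a power series in $v$ and $Q_1$. One defines $Z_{\mathbb P^2}(Q)$ as the part of $Z/(Z|_{v=0})$ that involves only powers of $Q=Q_1v$.

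**Corollary 1.4 (Local $\mathbb P^2$).** *The series $Z_{\mathbb P^2}(Q)$ converges for $|Q|<1$ whenever $q$ and $t$ are Diophantine. For almost every $(q,t)$ its radius of convergence is exactly $1$.*

### 1.4. The $q,t$-Catalan polynomials

Theorem 1.2 has content even in rank one. Let $C^{(h)}_n(q,t)$ be the $h$-th higher $q,t$-Catalan polynomial of Garsia and Haiman [GH96, Hai98]. Its value at $q=t=1$ is $\frac1{hn+1}\binom{(h+1)n}{n}$, which grows exponentially in $n$.

**Corollary 1.5 (Size of the $q,t$-Catalan polynomials).** *Fix $h\ge1$. If $q$ and $t$ are Diophantine, then $|C_n^{(h)}(q,t)|\le\exp(Cn^{1-\eta})$ for some $C,\eta>0$. Moreover, with respect to Haar measure,*
$$0\le\int_{|q|=|t|=1}\log|C^{(h)}_n|=O(n^{7/8}\log^5n).$$

### 1.5. Structure of the article

- In Section 2 we express the residues of $Z_{\mathbf n}$ through coefficients with fewer boxes. Recursions of this kind go back to Zamolodchikov [Zam84]. For instanton sums they are due to Poghossian [Pog09] and Fateev–Litvinov [FL10] in rank two, to Yanagida [Yan10] in five-dimensional rank two, and to Sysoeva–Bykov [SB23] in four-dimensional higher rank. We prove the quiver version that we need. We also reduce to data for which $Z_{\mathbf n}$ vanishes to high order at infinity.
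- In Section 3 we prove the estimates. Each step of the recursion loses a factor, and the recursion as it stands has too many steps. The vanishing at infinity lets us discard all the short steps, leaving a recursion of depth $O(\log^3 n)$.

## 2. Computation of the poles

### 2.1. The torus fixed points

Formula (1.1) is a localisation sum on $\mathcal M=\prod_k\mathcal M(N_k,n_k)$, a product of moduli spaces of framed sheaves on $\mathbb P^2$. Its tangent character is $\sum_kT_{kk}$.

By [NY05, Thm. 2.11], $T_{kl}$ is a sum of blocks $\tau_{ee'}$, for $e$ at node $k$ and $e'$ at node $l$. Each block is $a_e/a_{e'}$ times a sum of $|\lambda_e|+|\lambda_{e'}|$ monomials $q^it^j$ with $|i|,|j|\le|\lambda_e|+|\lambda_{e'}|$. With arms measured in the $q$-direction,
$$\tau_{ee}=\sum_{\square\in\lambda_e}\big(q^{\rm arm}\,t^{-{\rm leg}-1}+q^{-{\rm arm}-1}\,t^{\rm leg}\big).\tag{2.1}$$
It follows that $\mathfrak q^{\mathbf n}$ times a summand of (1.1) equals $\prod_eQ_e^{|\lambda_e|}$ times a power series in the ratios $v$.

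Putting $S_k=W_k-MV_k$, we also have
$$T_{kl}=\frac{W_k\overline W_l-S_k\overline S_l}{M}.\tag{2.2}$$

Give $\mathbb Z^2$ the product order. By an *up-set* we mean a non-empty, upward closed subset that is bounded below. If $g_0,\dots,g_m$ are the minimal points of an up-set $Y$, ordered by first coordinate, then
$$M[Y]=\sum_{i=0}^m[g_i]-\sum_{i=1}^m[g_{i-1}\vee g_i].\tag{2.3}$$
Thus $M[Y]$ is supported on $Y$, and its coefficients sum to $1$.

Let $A,A'$ be up-sets, with $I=A\cap A'$ and $U=A\cup A'$. The *components* of $U\setminus I$ are the classes of the equivalence relation generated by comparability. There are finitely many, and each lies in $A\setminus A'$ or in $A'\setminus A$. The union of $I$ with any collection of components is an up-set. Write $\langle Y,Y'\rangle$ for the sum of the coefficients of $M[Y]$ at the points of $Y'$.

**Lemma 2.1.** *For components $\Gamma,\Gamma'$ we have*
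$$\langle I,I\rangle=1,\qquad\langle I,\Gamma\rangle=0,\qquad\langle\Gamma,\Gamma'\rangle=\delta_{\Gamma\Gamma'},\qquad\langle\Gamma,I\rangle=-1.$$

*Proof.* The first two equalities follow from (2.3). The polynomial $M[\Gamma]=M[I\cup\Gamma]-M[I]$ is supported on $I\cup\Gamma$, and its coefficients sum to zero. Hence $\langle\Gamma,\Gamma'\rangle=0$ for $\Gamma\ne\Gamma'$, and $\langle\Gamma,I\rangle=-\langle\Gamma,\Gamma\rangle$. It remains to compute $\langle\Gamma,\Gamma\rangle=\langle U,\Gamma\rangle$.

Let the $g_i$ be the minimal points of $U$. Those below a given point of $\Gamma$ are consecutive, and they and their consecutive joins lie in $\Gamma$. Comparable points give nested intervals of indices. So the minimal points in $\Gamma$ form one interval, and all its consecutive joins lie in $\Gamma$. Conversely, if $g_{i-1}\vee g_i\in\Gamma$ then $g_{i-1},g_i\in\Gamma$. Now (2.3) gives $\langle U,\Gamma\rangle=1$. ∎

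### 2.2. The residue formula

Set $W_0=W_{L+1}=0$. Let $\mathbf 1_k$ be the $k$-th unit vector, and set $Z_{\mathbf n}=0$ for $\mathbf n\notin\mathbb N^L$.

**Proposition 2.2.** *Let $e\ne e'$ be colours at node $k$, let $r,s\in\mathbb Z$, and substitute $a_e=u$ and $a_{e'}=y\,uq^rt^s$.*

1. *If $rs\le0$, then $Z_{\mathbf n}$ is regular at $y=1$.*
2. *If $r,s\ge1$, then $(1-y^{-1})Z_{\mathbf n}$ is regular at $y=1$, with value $R\cdot Z_{\mathbf n-rs\mathbf 1_k}(\hat x)$. Here $\hat x$ is obtained by replacing $(a_e,a_{e'})$ with $(uq^r,ut^s)$, and*
$$R=(\det\rho)^{\kappa_k}\,\frac{\Lambda\big(\rho\overline F_k+\rho\overline W_{k+1}+(qt)^{-1}\bar\rho\,W_{k-1}\big)}{\Lambda\big(\rho\overline W_k+(qt)^{-1}\bar\rho\,\widehat W_k-1\big)},\qquad \rho=u\sum_{i=0}^{r-1}\sum_{j=0}^{s-1}q^it^j .$$
*In this formula $W_k$ is evaluated at $y=1$, and $\widehat W_k$ is its value at $\hat x$.*

The monomial $1$ occurs exactly once in $\rho\overline W_k+(qt)^{-1}\bar\rho\widehat W_k$, so $R$ is well defined.

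*Proof.* **Grouping the summands.** Let $A_0=\mathbb N^2$ and $A_0'=(r,s)+\mathbb N^2$. Placing $\lambda_e$ and $\lambda_{e'}$ at the corners of these quadrants and taking complements gives cofinite up-sets $A\subset A_0$ and $A'\subset A_0'$. The two colours contribute $uM\mathcal E$ to $S_k$, where
$$\mathcal E=[A]+y[A']=(1+y)[I]+\sum_\Gamma y_\Gamma[\Gamma].$$
Here $y_\Gamma=1$ if $\Gamma\subset A$, and $y_\Gamma=y$ if $\Gamma\subset A'$.

A point of $U$ outside $A_0\cap A_0'$ begins a horizontal or vertical ray contained in $U\setminus I$. So the finite components $\Gamma_1,\dots,\Gamma_c$ lie in $A_0\cap A_0'$, and each may be assigned freely to $A$ or to $A'$. Keeping all other partitions fixed, we group together the resulting $2^c$ summands.

Treat $y_j=y_{\Gamma_j}$ as independent variables. Then $V_k=(W_k-S_k)/M$ is still a Laurent polynomial. Let $T^0$ be the sum of the terms of $T_{kk}$ that involve only $y,y_1,\dots,y_c$. The other colours contribute nothing to $T^0$. By Lemma 2.1, the constant term in $q,t$ of $\overline{M\mathcal E}\cdot\mathcal E$ is
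$$(1+y)(1+y^{-1})-\sum_\Gamma\Big(\frac{1+y}{y_\Gamma}-1\Big).$$
By (2.2), $T^0$ is this expression for $(A_0,A_0')$ minus the same expression for $(A,A')$.

Up to a finite set, $U\setminus I$ consists of at most two half-strips, which we call its ends. If $rs=0$ there is at most one end. If $rs<0$, one end lies in $A$ and the other in $A'$. If $r,s\ge1$, both lie in $A$, and for $(A_0,A_0')$ they belong to the same component. Since $(A_0,A_0')$ has no finite components,
$$T^0=\varepsilon y+\sum_{j=1}^c\Big(\frac{1+y}{y_j}-1\Big).$$
Here $\varepsilon=1$ if $r,s\ge1$ and the two ends lie in different components, and $\varepsilon=0$ otherwise.

**Summing a group.** Let $\Phi(y,y_1,\dots,y_c)$ be the summand of (1.1) with $T_{kk}$ replaced by $T_{kk}-T^0$. Each monomial to which $\Lambda$ is now applied stays non-trivial when $y=y_1=\dots=y_c=1$. So $\Phi$ is regular at that point.

The $j$-th term of $T^0$ equals $y$ when $y_j=1$, and $y^{-1}$ when $y_j=y$. The sum over the group is therefore
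$$(1-y^{-1})^{-\varepsilon}\,\mathcal S_1\cdots\mathcal S_c\,\Phi,\qquad\text{where}\quad \mathcal S_j\Phi=\frac{\Phi|_{y_j=y}-y\,\Phi|_{y_j=1}}{1-y}.$$
The iterated divided difference is regular at $y=1$, with value
$$\prod_j(1-\partial_{y_j})\,\Phi(1,y_1,\dots,y_c)\Big|_{y_1=\dots=y_c=1}.\tag{2.4}$$
This proves (1) and the regularity in (2).

**The residue.** Let $r,s\ge1$. Only groups with $\varepsilon=1$ contribute. For such a group, move the component containing the vertical end from $A$ to $A'$. That component contains every point of $U$ with first coordinate less than $r$. The other infinite component contains every point of $U$ with second coordinate less than $s$. We therefore obtain cofinite up-sets in $(r,0)+\mathbb N^2$ and $(0,s)+\mathbb N^2$.

The move is reversible. It gives a bijection onto all the groups for the substitution $(a_e,a_{e'})=(uq^r,y\,ut^s)$, to which case (1) applies.

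At $y=1$, corresponding groups have the same $S_k$, as functions of $y_1,\dots,y_c$. Since $W_k-\widehat W_k=M\rho$, we get $\widehat V_k=V_k-\rho$, so the number of boxes falls by $rs$. Formula (2.2) gives
$$\begin{aligned}T_{kk}-\widehat T_{kk}&=\rho\overline W_k+(qt)^{-1}\bar\rho\,\widehat W_k,\\ T_{k,k+1}-\widehat T_{k,k+1}&=\rho\overline W_{k+1},\\ T_{k-1,k}-\widehat T_{k-1,k}&=(qt)^{-1}\bar\rho\,W_{k-1}.\end{aligned}$$
Also $T^0-\widehat T^0=1$. Hence $\Phi=R\,\widehat\Phi$ at $y=1$. As $R$ does not depend on the $y_j$, applying (2.4) and summing over the groups proves (2). ∎

Write $(q)_n=\prod_{j=1}^n(1-q^j)$, and define
$$\Pi_{\mathbf n}=\prod_k(q)_{n_k}(t)_{n_k},\qquad \Delta_{\mathbf n}=\prod_k\ \prod_{e\ne e'\text{ at }k}\ \prod_{\substack{r,s\ge1\\ rs\le n_k}}\Big(1-q^rt^s\frac{a_e}{a_{e'}}\Big),\qquad P_{\mathbf n}=\Pi_{\mathbf n}\Delta_{\mathbf n}Z_{\mathbf n}.$$

**Corollary 2.3.** *$P_{\mathbf n}$ is a Laurent polynomial in $q,t,x$ with integer coefficients. Its degree in each of the variables $x$ is $O(|\mathbf n|^2)$.*

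*Proof.* Proposition 2.2 accounts for all the polar divisors that involve $x$. By (2.1), the factors of $\Lambda(T_{kk})$ depending only on $q$ form a product $\prod_i(q)_{m_i}$ with $\sum m_i\le n_k$. This divides $(q)_{n_k}$, and the same argument applies to $t$.

The remaining candidates are components of divisors $q^it^j=1$ with $ij\ne0$. Let $g$ be a very general point of such a component. The closed subgroup generated by $g$ contains the framing torus, and both $q(g)$ and $t(g)$ have infinite order. So $\mathcal M^g$ parametrises direct sums of ideal sheaves of subschemes supported at the origin, and it is projective.

By localisation on $\mathcal M^g$, the sum (1.1) is the Euler characteristic of its numerator divided by the K-theoretic Euler class of the normal bundle. That class is invertible near $g$, so $Z_{\mathbf n}$ is regular at $g$.

Integrality follows from Gauss's lemma. The degree bound holds because each summand has order $O(|\mathbf n|)$ at $0$ and $\infty$ in each variable. ∎

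For numerical $q$ and $t$, let $\|P_{\mathbf n}\|$ be the maximum of $|P_{\mathbf n}|$ over $x$ in the unit torus.

### 2.3. Behaviour at infinity

With $N_0=N_{L+1}=0$, put
$$\delta_k^+=N_k-N_{k-1}-\kappa_k,\qquad \delta_k^-=N_k-N_{k+1}-f_k+\kappa_k .$$
Call the datum *steep* if $\delta_k^\pm\ge2$ for every $k$.

Let $b_k=k(L+1-k)$, so that $2b_k-b_{k-1}-b_{k+1}=2$. For a steep datum the sequence $N_k-2b_k$ is concave and vanishes at both ends, so $N_k\ge2b_k$. Declare $b_k$ of the colours at node $k$ to be *moving*. Let $x(z)$ be the point obtained from $x$ by multiplying all moving variables by $z$.

**Lemma 2.4.** *Suppose the datum is steep, and put $\omega=\sum_kn_k(b_k-b_{k-1})$. Then $z^{-\omega}Z_{\mathbf n}(x(z))$ is regular at $z=0$ and vanishes to order at least $2|\mathbf n|$ at $z=\infty$.*

*Proof.* Consider a summand with $n_k'$ boxes in the moving colours at node $k$. Put $n_k''=n_k-n_k'$ and $c_k=N_k-b_k$. By §2.1, $\Lambda(T_{kl})$ has a pole of order $n_k''b_l+c_kn_l'$ at $\infty$, and of order $n_k'c_l+b_kn_l''$ at $0$. The masses at node $k$ give a pole of order $f_kn_k'$ at $0$, and the determinant gives $z^{\kappa_kn'_k}$.

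Adding these, the orders of vanishing at $0$ and at $\infty$ are respectively
$$\sum_k\big(n_k(b_k-b_{k-1})+n_k'(\delta_k^--2)\big)\qquad\text{and}\qquad\sum_k\big(n_k(b_k-b_{k+1})+n_k'(\delta_k^+-2)\big).$$
They are at least $\omega$ and $2|\mathbf n|-\omega$. ∎

The next lemma uses the familiar device of tuning a mass so that a partition is forced to be empty.

**Lemma 2.5.** *For every datum there is a steep datum with the same $L$ whose numerators $P'_{\mathbf n}$ satisfy $\|P_{\mathbf n}\|\le\|P'_{\mathbf n}\|$ for all $\mathbf n$ and all $|q|=|t|=1$.*

*Proof.* Fix a node $j$. Add one colour at each of the nodes $j,\dots,L$ and one mass at node $L$, and set all the new variables equal to $u$.

The new mass kills every summand in which the new partition at node $L$ is non-empty. If the new partition at node $k+1$ is empty, the block joining the new colours at $k$ and $k+1$ is $[\lambda]$, where $\lambda$ is the new partition at node $k$. This block kills the summand unless $\lambda$ is empty. So all new partitions are empty in the surviving summands.

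After cancellation, each old summand is multiplied by
$$\frac{\Lambda(V_{j-1}/u)}{\Lambda\big((qt)^{-1}u\overline V_j\big)},$$
where $V_0=0$. Up to a sign and a monomial in $u,q,t$ depending only on $\mathbf n$, this factor is asymptotic to $(\det V_{j-1})^{-1}$ as $u\to\infty$, and to $(\det V_j)^{-1}$ as $u\to0$.

Compensate by raising $\kappa_{j-1}$ by one in the first case (no change if $j=1$), or by raising $\kappa_j$ by one in the second. In either case an extreme coefficient in $u$ of the new numerator is $P_{\mathbf n}$ times a signed monomial. So Cauchy's inequality bounds $\|P_{\mathbf n}\|$ by the norm of the new numerator.

The first operation raises $\delta_j^+$ by one and lowers $\delta^+_{j-1}$ by one. The second does the same to $\delta_j^-$ and $\delta_{j-1}^-$. No other $\delta_k^\pm$ changes, and nothing is lowered when $j=1$. Applying both operations sufficiently often for $j=L,L-1,\dots,1$ in turn gives a steep datum. ∎

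## 3. Small denominator estimates

Fix $0<\theta<1/4$ and a constant $B\ge2d+20$. Throughout this section $n$ is a sufficiently large integer, and constants may depend on $\theta$, $B$ and the datum.

Call $q_0=\exp(2\pi\sqrt{-1}\,\alpha)$ *minor* if
$$\operatorname{dist}(j\alpha,\mathbb Z)>n^{-1/4}\qquad\text{for }1\le j\le n^\theta .$$
The points that are not minor have measure at most $2n^{\theta-1/4}$. A Diophantine point with exponent $\sigma$ is minor for all large $n$, provided $\theta\sigma<1/4$.

### 3.1. Products over rectangles and hyperbolic regions

Put $\ell(w)=\log\max(|1-w|,n^{-B})$ and $E=n^{1-\theta}\log^2n$. The following lemma adapts the classical block decomposition of $(q)_n$ on the unit circle; compare [Lub99].

**Lemma 3.1.** *Let $q_0,t_0$ be minor. Suppose that $|\log(q/q_0)|$ and $|\log(t/t_0)|$ are at most $2n^{-10}$, and that $\big|\log|w|\big|\le n^{-8}$. If $\Omega$ is a partition contained in $\{(i+1)(j+1)\le n\}$, then for either sign*
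$$\sum_{(i,j)\in\Omega}\ell\big(w(q^it^j)^{\pm1}\big)=O(E).$$

*Proof.* Let $H\ge1$ be minimal with $\operatorname{dist}(H\alpha,\mathbb Z)\le n^{-1/4}$. Then $n^\theta<H\le n^{1/4}$, by minority and Dirichlet's theorem. Also $\alpha$ is within $H^{-2}$ of a reduced fraction with denominator $H$.

Take $H$ consecutive points in a row of $\Omega$. The corresponding arguments of $\ell$ can be labelled $u_1,\dots,u_H$ so that $|u_m-w_m|\le C_0/H$, where the $w_m$ are the $H$-th roots of $-1$ and $C_0$ is absolute. We have $\prod_m(1-w_m)=2$.

There are $O(1)$ indices with $|1-w_m|\le2C_0/H$. For these, both $\ell(u_m)$ and $\log|1-w_m|$ are $O(\log n)$. For the others, the two quantities differ by $O\big(1/(H|1-w_m|)\big)$, and these errors sum to $O(\log H)$. So the block contributes $O(\log n)$. The same argument applies to columns, using $t_0$.

Every point of $\Omega$ has a coordinate less than $\sqrt n$. Hence $\Omega$ is a disjoint union of $O(\sqrt n)$ horizontal and vertical segments. Since $|\Omega|=O(n\log n)$, these split into $O(n^{1-\theta}\log n)$ blocks and $O(n^{3/4})$ remaining points. Each remaining point contributes $O(\log n)$. ∎

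The products $\Pi_{\mathbf n}$, $\Delta_{\mathbf n}$ and $R$ are each built from boundedly many products over such regions $\Omega$.

### 3.2. Bounding the numerators

**Proposition 3.2.** *Let $|q_0|=|t_0|=1$ and $|\mathbf n|\le n$. At $(q_0,t_0)$ we have $\log\|P_{\mathbf n}\|\le Cn\log n$. If $q_0$ and $t_0$ are minor, then*
$$\log\|P_{\mathbf n}\|\le Cn^{1-\theta}\log^5n .$$

*Proof.* By Lemma 2.5 we may assume that the datum is steep.

**Step 1: moving $q$ and $t$.** Put $q=q_0\exp(\zeta)$ and $t=t_0\exp(\sqrt{-1}\,\zeta)$, with $|\zeta|\le2n^{-10}$. For each $(i,j)\ne(0,0)$ with $|i|,|j|\le4n$, the set of $\zeta$ with $|1-q^it^j|<n^{-B}$ has diameter $O(n^{-B})$. There are $O(n^2)$ such sets, so some circle centred at $\zeta=0$ misses all of them.

By Corollary 2.3 and the maximum principle, it suffices to prove the bounds for $\zeta$ on this circle. Fix such a $\zeta$.

**Step 2: choosing $x$.** Call a point $x$ of the unit torus *generic* if
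$$|1-q^it^jx^\gamma|\ge n^{-B}\quad\text{whenever}\quad|i|,|j|\le4n,\quad|\gamma|\le4,\quad(i,j,\gamma)\ne0.\tag{3.1}$$
Step 1 covers $\gamma=0$, so the non-generic points have measure $O(n^{2-B})$. By Bernstein's inequality and the degree bound, $|P_{\mathbf n}|\ge\frac12\|P_{\mathbf n}\|$ on a set of measure at least $cn^{-2d}$. Hence this holds at some generic $x$, which we fix.

The degree bound and the maximum principle also give
$$|P_{\mathbf n}(x')|\le2\|P_{\mathbf n}\|\quad\text{if all coordinates of }x'\text{ satisfy }\big|\log|x'_i|\big|\le n^{-8}.\tag{3.2}$$

Write $\nu=|\mathbf n|$. There are $\exp(O(\nu))$ summands in (1.1). Each is a bounded monomial times $O(\nu)$ binomials or their inverses, and each binomial has modulus between $n^{-B}$ and $3$. The product $\Pi_{\mathbf n}\Delta_{\mathbf n}$ has $O(\nu\log n)$ factors. Therefore
$$\log\|P_{\mathbf n}\|\le C\nu\log n.\tag{3.3}$$
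This proves the first assertion.

**Step 3: discarding the short steps.** Now let $q_0,t_0$ be minor, and suppose $\sqrt n\le\nu\le n$. Put $J=\nu/\log^2n$ and $g(z)=z^{-\omega}Z_{\mathbf n}(x(z))$.

By Corollary 2.3 and Lemma 2.4, the possible poles of $g$ are
$$p=\frac{a_{e'}}{a_e}(q^rt^s)^{\pm1},\qquad r,s\ge1,\quad rs\le n_k,$$
where $e$ is a moving colour and $e'$ a non-moving colour at the same node $k$. By (3.1) these points are distinct, so the poles are at most simple.

Call $p$ *short* if $rs\le J$ and *long* otherwise, and let
$$G(z)=\prod_{p\text{ short}}(1-z/p).$$
The degree of $G$ is $O(J\log n)$, which is less than $2\nu$. So $Gg$ vanishes at infinity by Lemma 2.4. Its partial fraction expansion, evaluated at $z=1$, gives
$$Z_{\mathbf n}(x)=\sum_{p\text{ long}}\frac{G(p)}{G(1)}\cdot\frac{\operatorname{Res}_{z=p}g}{1-p}.\tag{3.4}$$
Proposition 2.2, applied at $x(p)$, gives
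$$\operatorname{Res}_{z=p}g=\pm\,p^{1-\omega}\,R\,\frac{P_{\mathbf n'}(\hat x)}{\Pi_{\mathbf n'}\Delta_{\mathbf n'}(\hat x)},\qquad\mathbf n'=\mathbf n-rs\mathbf 1_k.$$

**Step 4: estimating one step.** The coordinates of $x(p)$ and $\hat x$ have modulus $1+O(n^{-9})$. So $p^{1-\omega}$ and $(\det\rho)^{\kappa_k}$ are bounded, and (3.2) applies to $P_{\mathbf n'}(\hat x)$.

Every binomial occurring in
$$1-p,\qquad G(1),\qquad R,\qquad\Pi_{\mathbf n'},\qquad\Delta_{\mathbf n'}(\hat x)$$
has the form covered by (3.1). Indeed, apart from $\Pi_{\mathbf n'}$, the exponent $\gamma$ vanishes only for factors involving just the colours $e$ and $e'$. In $R$ the one trivial monomial has been removed. In $\Delta_{\mathbf n'}(\hat x)$ the monomials in question are $q^{r'\pm r}t^{s'\mp s}$ with $r',s'\ge1$, and these are non-trivial.

Thus the logarithm of the modulus of each of these binomials is given by $\ell$. By Lemma 3.1, each of the five quantities has modulus $\exp(O(E))$. Since $\log|1-w|\le\ell(w)$ always, the same lemma bounds $|G(p)|$ and $|\Pi_{\mathbf n}\Delta_{\mathbf n}(x)|$ above by $\exp(CE)$. There are $O(n\log n)$ terms in (3.4), so
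$$\|P_{\mathbf n}\|\le\exp(CE)\max_{|\mathbf n'|\le\nu-J}\|P_{\mathbf n'}\|.\tag{3.5}$$

**Step 5: iteration.** Keep $n$ and $\zeta$ fixed. Each use of (3.5) multiplies $\nu$ by at most $1-1/\log^2n$. After at most $\log^3n$ uses we have $\nu<\sqrt n$, and (3.3) applies. This gives
$$\log\|P_{\mathbf n}\|\le CE\log^3n+C\sqrt n\log n,$$
as required. ∎

### 3.3. Proof of the main theorem and corollaries

We need two rank one cases, both with $L=N_1=1$ and $f_1=0$. The Cauchy identities for Macdonald polynomials, principally specialised [Mac95, Ch. VI], give
$$\sum_jZ_j\,v^j=\mathsf M(v)\quad(\kappa_1=0),\qquad\sum_jZ_j\,v^j=\mathsf M(-v)^{-1}\quad(\kappa_1=1,\ a_1=1).\tag{3.6}$$

Let $\mathcal C$ be the cone spanned by the exponents of the monomials $v$ and $Q_e$. It is pointed, because $\mathcal K$ is non-empty.

**Lemma 3.3.** *Let $\sum Y_\beta X^\beta$ be the product of $\sum\mathfrak q^{\mathbf n}Z_{\mathbf n}$ with finitely many series $\mathsf M(cX^\gamma)^{\pm1}$, where $c$ is a signed monomial in $q,t$ and $0\neq\gamma\in\mathcal C$.*

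1. *If $q,t$ are Diophantine with exponent $\sigma\geq1$ and $0<\eta<1/(4\sigma)$, then $|Y_\beta|\le\exp(C|\beta|^{1-\eta})$.*
2. *Let $\mathcal B$ be an infinite set of exponents with $Y_\beta\not\equiv0$. Then $\limsup_{\beta\in\mathcal B}|Y_\beta|^{1/|\beta|}=1$ for almost every $(q,t)$.*

*Proof.* Let $|q|=|t|=1$. The expansion of $P_{\mathbf n}/\Delta_{\mathbf n}$ in the ratios $v$ has coefficients in $\mathbb Z[q^{\pm1},t^{\pm1}]$. For $|\mathbf n|\le n$, estimate the coefficients of degree at most $n$ by Cauchy's inequality, on the torus where the $i$-th smallest variable has modulus $\exp(i\,n^{-10})$.

On this torus every factor of $\Delta_{\mathbf n}$ has modulus at least $n^{-B}$. By (3.2), Lemma 3.1 and Proposition 3.2, the logarithm of the modulus of such a coefficient is at most
$$Cn\log^2n\ \text{ always},\qquad\text{and}\qquad Cn^{1-\theta}\log^5n\ \text{ if }q,t\text{ are minor}.\tag{3.7}$$
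By (3.6), the same bounds hold for $(q)_j(t)_j$ times the $j$-th coefficient of $\mathsf M^{\pm1}$, for $j\le n$.

Take $n=C_1|\beta|$ for a large integer constant $C_1$. As $\mathcal C$ is pointed, $Y_\beta$ is a sum of polynomially many products of coefficients of degree at most $n$. So for a fixed $K$,
$$\widetilde Y_\beta=\big((q)_n(t)_n\big)^KY_\beta$$
lies in $\mathbb Z[q^{\pm1},t^{\pm1}]$ and satisfies (3.7). Here the extra factors $(q)_n/(q)_j$ and $(t)_n/(t)_j$ are bounded by $2^n$, and by Lemma 3.1 in the minor case.

For (1), choose $\theta$ with $\eta<\theta<1/(4\sigma)$, and take $B>\sigma$. For large $n$, both $q$ and $t$ are minor, and Lemma 3.1 gives $\log|(q)_n(t)_n|=O(E)$. The claim follows.

For (2), take $\theta=1/8$. The non-minor pairs have measure $O(n^{-1/8})$, so (3.7) gives
$$\int\log^+|\widetilde Y_\beta|=O(n^{7/8}\log^5n).\tag{3.8}$$
A non-zero Laurent polynomial with integer coefficients has non-negative logarithmic Mahler measure. Hence $\int\big|\log|\widetilde Y_\beta|\big|$ satisfies the same bound.

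So $|\beta|^{-1}\log|\widetilde Y_\beta|\to0$ in $L^1$ along $\mathcal B$, and almost everywhere along a subsequence. Almost every pair is Diophantine, and for such pairs $\log|(q)_n(t)_n|=o(n)$. Together with (1), this proves (2). ∎

*Proof of Theorem 1.2.* The coefficient bounds are Lemma 3.3(1). On a compact subset of $\mathcal K$ we have $|X^\beta|\le\exp(-c|\beta|)$ for all $\beta\in\mathcal C$, which gives convergence.

At a point outside the closure of $\mathcal K$, some extremal ray of $\mathcal C$ has a generator $\gamma$ with $|X^\gamma|>1$. We may take $X^\gamma$ to be one of the $v$ or one of the $Q_e$. There are finitely many rays, so by Lemma 3.3(2) it suffices to show that $Z_{j\gamma}\not\equiv0$ for all $j\ge1$.

Since the ray is extremal, $\sum_jZ_{j\gamma}X^{j\gamma}$ is obtained by setting to zero all the $v$ and $Q_e$ that are not on it. We examine its coefficients at $q=\exp(\epsilon)$, $t=\exp(\sqrt2\,\epsilon)$ as $\epsilon\to0$. In this limit, the $j$-th coefficient of $\mathsf M^{\pm1}$ is asymptotic to $(\pm1)^j/(j!M^j)$.

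Suppose $X^\gamma=v$. The subseries is then the factor of $Z^{\rm pert}$ attached to that pair. It is a product of $m\in\{1,2\}$ series $\mathsf M^{\pm1}$ with the same exponent. So $Z_{j\gamma}\sim(\pm m)^j/(j!M^j)$.

Suppose instead that $X^\gamma=Q_e$, with $e$ at node $k$. We have
$$\det\tau_{ee'}=\Big(\frac{a_e}{a_{e'}}\Big)^{|\lambda_e|+|\lambda_{e'}|}\frac{\det[\lambda_e]}{\det[\lambda_{e'}]}\,(qt)^{-|\lambda_{e'}|}.$$
So the leading term of a summand factorises over the colours. The subseries is the product, over the $m\ge1$ colours $e$ with $Q_e=X^\gamma$, of
$$\sum_{\lambda_e}(c_eQ_e)^{|\lambda_e|}\frac{(\det[\lambda_e])^{\mu_e}}{\Lambda(\tau_{ee})}.\tag{3.9}$$
Here $\mu_e$ is the exponent of $a_e$ in $Q_e$, and $c_e$ is $(-1)^{\mu_e-\kappa_k}$ times a power of $qt$.

If $e'\ne e$ is at the same node, then $a_e$ has exponent $\pm1$ in $Q_{e'}$. Hence when $m\ge2$ all the $\mu_e$ in question are odd, and the signs of the $c_e$ agree. The factor $(\det[\lambda_e])^{\mu_e}$ does not affect the leading term as $\epsilon\to0$. So (3.6) again gives $Z_{j\gamma}\sim(\pm m)^j/(j!M^j)$, which is non-zero. ∎

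*Proof of Corollary 1.4.* For local $\mathbb F_1$ we have $Q_1=\mathfrak q_1a_2$, so $\mu_1=0$. By (3.9) and (3.6), $Z|_{v=0}=\mathsf M(c_1Q_1)$. Lemma 3.3 therefore applies to $Z/(Z|_{v=0})$, and part (1) gives convergence for $|Q|<1$.

At $qt=1$, the coefficient of $Q^j$ is, up to sign conventions, the degree $j$ reduced Donaldson–Thomas series of local $\mathbb P^2$ [KM08, MNOP06]. This series is non-zero, since its lowest coefficient is the signed Euler characteristic of the linear system $|\mathcal O_{\mathbb P^2}(j)|$. Part (2) of the lemma now gives the exact radius. ∎

*Proof of Corollary 1.5.* In our notation, the definition in [GH96] reads
$$C_n^{(h)}=M\sum_{|\lambda|=n}\frac{(\det[\lambda])^h\,[\lambda]}{\Lambda(\tau_{ee})}\prod_{(i,j)\in\lambda\setminus\{(0,0)\}}(1-q^it^j).$$
Take $L=N_1=1$, $a_1=1$, $\kappa_1=h+2$ and two masses $m_1,m_2$. The numerator of a summand of (1.1) is then
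$$(\det[\lambda])^h\prod_{(i,j)\in\lambda}(q^it^j-m_1)(q^it^j-m_2).$$
Thus $(q)_n(t)_nC_n^{(h)}$ is $\pm M$ times the coefficient of $m_2^{n-1}$ in $\partial_{m_1}P_n|_{m_1=1}$. By the inequalities of Bernstein and Cauchy, its modulus on the unit torus is at most $4n\|P_n\|$.

Proposition 3.2 now gives the pointwise bound as in Lemma 3.3(1), and the upper bound on the integral as in (3.8), since $\int\log|(q)_n(t)_n|=0$. The lower bound holds because $(q)_n(t)_nC_n^{(h)}$ is a non-zero Laurent polynomial with integer coefficients. ∎
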